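\documentclass[10pt,twocolumn,prl]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\shalf}{{\textstyle\frac12}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bx}{{\bf x}}

\begin{document}

\title{Proof of bubbling and its phase control in delay-coupled lasers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that bubbling occurs in the Lang-Kobayashi equations of two lasers that are delay-coupled through a third, detuned laser. For any delay, lifetime ratio and outer pump above threshold, and any linewidth enhancement factor $\alpha\ge0$ other than 1, a parameter set of positive measure yields a transversally stable chaotic attractor that contains a transversally unstable periodic orbit. Trajectories dwell near an antimode, yet the transverse instability of this antimode is neither necessary nor sufficient for bubbling. The results concern weak injection into the outer lasers, where stability is decided by the direction of the mean relay field. Bubbling can then be removed through the coupling phase, without stronger pumping of the relay.
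\end{abstract}

\maketitle

Coupled chaotic oscillators can settle onto one and the same irregular trajectory \cite{PEC90,PIK01}. Whether such a state is useful depends on more than its average stability. If the attractor contains a single orbit along which the oscillators drift apart, the weakest noise causes bursts of desynchronization, known as bubbling \cite{ASH94,VEN96}. The classical rigorous results \cite{ALE92,ASH96} treat specially chosen maps or take the attractor and its natural measure as given. They typically use a \emph{normal} parameter, which changes the transverse stability and leaves the synchronized motion untouched.

The problem matters for semiconductor lasers, which can be synchronized at zero lag over long distances by a relay \cite{FIS06}. Flunkert \emph{et al.}~\cite{FLU09} found bubbling in simulations of this arrangement. They traced it to transversally unstable antimodes, removed it by pumping the relay more strongly than the outer lasers, and noted that the model has no normal parameter. Bubbling was subsequently measured \cite{TIA12}. Later theory has classified synchronizability at long delay \cite{FLU10,HEI11}, described the interference of coupling phases \cite{FLU12}, and proposed numerical criteria for bubbling-free networks \cite{TIR25}. To our knowledge, it has not been proved that these laser equations possess a bubbling attractor.

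In this work we give such a proof for an active relay. We also show that the antimode visited by the attractor does not decide the matter: an attractor may bubble although this antimode is transversally stable, and be bubbling-free although it is unstable. For weak injection we obtain a criterion that covers all trajectories and all relay pumps, and in which the coupling phase acts as a normal parameter to leading order.

We consider the dimensionless Lang-Kobayashi equations \cite{LAN80} in the form of Ref.~\cite{FLU09}, without noise and with the relay detuned by $\Delta$:
\begin{align}
\dot E_j&=\shalf(1+i\alpha)n_jE_j+Ke^{i\varphi}E_Y(t-\tau/2),\nonumber\\
T\dot n_j&=p-n_j-(1+n_j)|E_j|^2\qquad(j=1,2),\nonumber\\
\dot E_Y&=[\shalf(1+i\alpha)n_Y-i\Delta]E_Y\nonumber\\
&\quad+\shalf L[E_1(t-\tau/2)+E_2(t-\tau/2)],\nonumber\\
T\dot n_Y&=p_Y-n_Y-(1+n_Y)|E_Y|^2.\label{eq:LK}
\end{align}
Here $E$, $n$ and $p$ denote fields, excess carrier densities and pumps, and $Y$ labels the relay. The ratio of carrier to photon lifetime is $T$, the coupling strengths are $K$ and $L$, the coupling phase is $\varphi$, and the delay is $\tau$. We identify states that differ by a common optical phase. The synchronization manifold (SM) is given by $E_1=E_2=E$, $n_1=n_2=n$. Its equilibria are the compound laser modes, and those with an odd number of real unstable eigenvalues within the SM are \emph{antimodes}.

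By a \emph{chaotic attractor} we mean the support of an ergodic Sinai-Ruelle-Bowen (SRB) measure $\mu$, with largest Lyapunov exponent $\lambda_\parallel>0$, on an attracting finite-dimensional manifold in the SM. This measure describes the time averages for a set of initial states of positive volume in that manifold. The attractor \emph{bubbles} if its largest transversal exponent $\lambda_\perp$ is negative while it contains a transversally unstable periodic orbit. It is \emph{bubbling-free} if transversal perturbations decay exponentially, with uniform constants, along all its trajectories. Our main result is the following.

\medskip\noindent\textbf{Theorem.} \emph{Let $p>0$ and $\alpha\ge0$, $\alpha\ne1$. Either}

(a) \emph{fix any $T>0$ and $\tau\ge0$, and regard $p_Y,\Delta,L,\varphi,K$ as parameters, or}

(b) \emph{fix $K/L>0$ and a bound on $\tau/T$, take any sufficiently large $T$, and regard $p_Y,\Delta,L,\varphi$ as parameters.}

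\noindent\emph{Then the SM can contain a chaotic attractor whose trajectories spend all but an arbitrarily small fraction of their time near an antimode. The attractor may bubble or be bubbling-free, and the antimode may be transversally stable or unstable. Each of the four combinations occurs on a parameter set of positive Lebesgue measure.}
\medskip

Case (a) includes the values $\alpha=4$, $T=200$, $p=1$, $\tau=1000$ of Ref.~\cite{FLU09}. Case (b) includes its coupling ratios $L=K$ and $L=2K$. We first derive the stability criterion, then construct the attractor, and finally evaluate the criterion on it.

From now on time is measured in units of $T$, and $\bar\tau=\tau/T$. In the SM we write $E=\sqrt p\,e^{(1+i\alpha)r+i\Phi}$. Let $Y$ and $m$ be $\sqrt T E_Y$ and $Tn_Y$, both taken half a delay later. Then
\begin{align}
\dot r&=\shalf Tn+\re W,\qquad \dot\Phi=\im[(1-i\alpha)W],\nonumber\\
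\dot n&=-n-p[(1+n)e^{2r}-1],\nonumber\\
\dot Y&=-w(m)Y+\kappa e^{(1+i\alpha)r+i\Phi},\nonumber\\
\dot m&=P-m-(1+m/T)|Y|^2,\label{eq:SM}
\end{align}
where
\begin{gather*}
W=\epsilon e^{i\varphi}Y(t-\bar\tau)e^{-(1+i\alpha)r-i\Phi},\\
w(m)=iD-\shalf(1+i\alpha)m,\qquad \epsilon=K\sqrt{T/p},\\
P=Tp_Y,\qquad D=T\Delta,\qquad \kappa=T^{3/2}\sqrt p\,L.
\end{gather*}
We keep $P,D,\kappa$ of order one and let $\epsilon\to0$. In case (a) this means $K\to0$. In case (b) it means $T\to\infty$, since $\epsilon=(K/L)\kappa/(pT)$. In both cases $\sqrt T=O(\epsilon^{-1/2})$.

For bounded $Y$ the vector $\bv=(r,\sqrt T n)$ obeys
\begin{gather}
\dot\bv=A\bv+O(\sqrt T|\bv|^2)+O(\epsilon),\label{eq:v}\\
A=\begin{pmatrix}0&\sqrt T/2\\-2p\sqrt T&-(1+p)\end{pmatrix}.\nonumber
\end{gather}
The matrix $A$ is stable. For $T\to\infty$ its eigenvalues have real part $-(1+p)/2$ and its eigenvectors converge to a basis. In a suitable norm, $e^{At}$ therefore contracts at rates bounded away from zero and infinity in both cases. A ball $|\bv|\le O(\epsilon)$ is thus attracting and forward invariant, and we work inside it. There the relative field $y=Ye^{-i\Phi}$ obeys, up to $O(\epsilon)$, the equations of an optically injected laser,
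\begin{align}
\dot y&=-w(m)y+\kappa,\nonumber\\
\dot m&=P-m-(1+m/T)|y|^2,\label{eq:inj}
\end{align}
with $T=\infty$ in case (b).

An antisymmetric perturbation of the outer lasers does not reach the relay at first order \cite{FLU09}. It therefore follows the outer-laser equations linearized at fixed $Y$:
\begin{align*}
\delta\dot\bv&=[A+O(\epsilon^{1/2})]\,\delta\bv+O(\epsilon)\,\delta\Phi,\\
\delta\dot\Phi&=-\re[(1-i\alpha)W]\,\delta\Phi-(1+\alpha^2)\im W\,\delta r.
\end{align*}
As long as $R=|\delta\bv|/|\delta\Phi|\le1$, these equations give $\dot R\le-g_0R+O(\epsilon)$ with a fixed $g_0>0$. The cone $R\le1$ is thus invariant, and in it $R(t)\le e^{-g_0t}+O(\epsilon)$. We insert this bound into the equation for $\ln|\delta\Phi|$. Since $\dot\Phi$ and $r$ are $O(\epsilon)$, we also have $W=\epsilon e^{i\varphi}y(t-\bar\tau)+O(\epsilon^2)$. The cone contains a basis, so the transversal propagator $\Pi(t)$ satisfies
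\begin{align}
\ln\|\Pi(t)\|={}&-\epsilon\re\Big[(1-i\alpha)e^{i\varphi}\!\int_0^ty\,dt'\Big]\nonumber\\
&+O(1+\epsilon^2t),\label{eq:prop}
\end{align}
uniformly over trajectories in a bounded region. In terms of the time average $\langle y\rangle$,
\begin{equation}
\lambda_\perp=-\epsilon\re[(1-i\alpha)e^{i\varphi}\langle y\rangle]+O(\epsilon^2).\label{eq:perp}
\end{equation}
This is the usual phase reduction \cite{PIK01} with a uniform error bound. A trajectory is transversally stable when its mean field lies in a half-plane, which $\varphi$ rotates about the origin.

Equation (\ref{eq:prop}) yields a way to suppress bubbling. Take any compact trapping region of Eq.~(\ref{eq:inj}), and let $\mathcal R$ be the compact convex set of the mean fields of its invariant probability measures. \emph{If $\mathcal R$ lies in the open half-plane $\re[(1-i\alpha)e^{i\varphi}y]>0$, then for small $\epsilon$ all synchronized motion in this region is bubbling-free.} Indeed, as $\epsilon\to0$ and the length of a trajectory segment diverges, its empirical measure can accumulate only on invariant measures of Eq.~(\ref{eq:inj}). Hence all sufficiently long averages of $y$ are close to $\mathcal R$, and Eq.~(\ref{eq:prop}) gives uniform decay. Whenever $0\notin\mathcal R$, the set $\mathcal R$ subtends an angle $\Theta<\pi$ at the origin, and the phases satisfying the condition form an arc of length $\pi-\Theta$.

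We now construct the attractor, starting from an equilibrium $O$ of Eq.~(\ref{eq:inj}) with three zero eigenvalues. (The bifurcations of this system are reviewed in Ref.~\cite{WIE05}, and its Bogdanov-Takens degeneracy is studied in Ref.~\cite{MAR26}.) At $O$ put $I=|y|^2$ and $\gamma=1+I/T$, and define $U,s,q$ by
\[
w=-\shalf\gamma(U+is),\qquad(1+m/T)I=q\gamma^2.
\]
Conversely, for $U>q>0$ these three numbers determine $O$ and the parameters analytically. Namely, $\gamma$ is the unique positive root of
\begin{equation}
(1+U\gamma/T)(\gamma-1)=q\gamma^2/T,\label{eq:gamma}
\end{equation}
and $m=\gamma U$, $P=m+q\gamma^2$, $D=\gamma(\alpha U-s)/2$, $\kappa=|w|\sqrt I$. The linearization reads
\begin{align*}
\delta\dot y&=-w\,\delta y+\shalf(1+i\alpha)y\,\delta m,\\
\delta\dot m&=-\gamma\,\delta m-2q\gamma^2\re(\delta y/y).
\end{align*}
Its eigenvalues, in units of $\gamma$, are the roots of $\lambda^3+a_2\lambda^2+a_1\lambda+a_0$ with
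\begin{gather*}
a_2=1-U,\qquad a_1=\tfrac14(U^2+s^2)-U+q,\\
a_0=\tfrac14(U^2+s^2)-\shalf q(U+\alpha s).
\end{gather*}
All three coefficients vanish when
\begin{equation}
U=1,\qquad q=\frac{3-s^2}{4},\qquad\alpha=\frac{3s^2-1}{s(3-s^2)}.\label{eq:triple}
\end{equation}
For each $\alpha\ge0$ there is a solution $s\in[1/\sqrt3,\sqrt3)$. It has $D\ne0$, because $s=\alpha$ would imply $\alpha=1$. At this point
\[
\det\frac{\partial(a_2,a_1,a_0)}{\partial(U,s,q)}=\frac{3(1+s^2)^2}{8s(3-s^2)}\ne0,
\]
so small coefficients $a_i$ can be prescribed freely. For $\alpha=4$, $T=200$, $p=1$ the formulas give $p_Y\approx0.006$, $\Delta\approx0.006$ and $L\approx1.5\times10^{-4}$.

Near $O$, the quantities $m,\dot m,\ddot m$ determine $I$ and $\dot I=mI+2\kappa\re y$. They are analytic coordinates, since $s\ne0$ implies $\im y\ne0$. Equation (\ref{eq:inj}) thus becomes a scalar third-order equation for $\hat m=m-m_O$.

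We need the coefficient $Q$ of $\hat m^2$ in this equation to be nonzero. On the curve $\dot m=\ddot m=0$ we have $I=(P-m)/(1+m/T)$ and $\re(\kappa/y)=\re w$, which gives
\[
\dddot m=2\kappa(1+m/T)\im y\;\frac{\kappa^2/I-|w|^2}{\im(\kappa/y)+\im w}.
\]
Near $O$ this is a nonvanishing multiple of the cubic
\[
C(m)=(P-m)|w(m)|^2-\kappa^2(1+m/T).
\]
At any equilibrium $C=0$ and $C'=-\gamma^3a_0$. An antimode has $a_0<0$ and must be the middle root, so Eq.~(\ref{eq:inj}) has at most one. At the point (\ref{eq:triple}),
\begin{align*}
C''&=\shalf q\gamma^2(1+\alpha^2)-\gamma(1+\alpha s)\\
&=\frac{\gamma(1+s^2)}{8s^2(3-s^2)}\,[\gamma(1+s^2)^2-16s^2].
\end{align*}
Equation (\ref{eq:gamma}) gives $\gamma-1<q\gamma$, that is, $\gamma(1+s^2)<4$. With $s^2\ge1/3$ it follows that $C''<0$, and hence $Q\ne0$.

We now choose $(a_2,a_1,a_0)=(\delta\nu,\delta^2,-\delta^3c)$ with a small $\delta>0$, put $\hat m=-(\gamma\delta)^3X/(2Q)$, and use the time $\gamma\delta t$. This gives
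\begin{equation}
X'''+\nu X''+X'=cX-\shalf X^2+O(\delta).\label{eq:Mich}
\end{equation}
For $\delta=\nu=0$ this is the Michelson equation. It has a saddle-focus $O$ at $X=0$ with a one-dimensional unstable manifold, and a saddle-focus $O'$ at $X=2c$ with a one-dimensional stable manifold. We use three known facts about the value $c=30(11/19^3)^{1/2}$. First, a branch of $W^u(O)$ coincides with a branch of $W^s(O')$ \cite{KUR76}. Second, the surfaces $W^u(O')$ and $W^s(O)$ cross each other along an orbit, in the sense of topological transversality \cite{IBA05}. Third, the first connection splits at a nonzero rate when $(c,\nu)$ is varied \cite{BAR11}.

As in Refs.~\cite{IBA05,BAR11}, this cycle produces homoclinic loops. Keep $c$ fixed and let $\nu\downarrow0$. Then $W^u(O)$ misses $W^s(O')$ by a distance of order $\nu$, in a direction that converges. The time it spends near $O'$ diverges. Its exit point from a small cylinder around $W^s(O')$ therefore spirals infinitely often onto the circle cut out by $W^u(O')$, and this circle crosses $W^s(O)$. Hence there are intervals of arbitrarily small $\nu>0$ on which the signed distance of $W^u(O)$ from $W^s(O)$ is analytic and takes both signs. On any one of these intervals the flight times are bounded, so the same holds for small $\delta>0$. The distance then has a zero of some odd order $j$, at which the antimode $O$ has a homoclinic loop.

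The loop has two properties that we need. Write the eigenvalues of $O$ as $\lambda_u>0$, $\Lambda=-\rho\lambda_u+i\omega$ and $\bar\Lambda$. Their sum is $-\gamma\delta\nu$, while $\lambda_u/(\gamma\delta)$ is of order one. The first property is therefore that $2\rho-1$ is positive and as small as we wish. The second is that, with $\psi=y/y_O-1$,
\begin{equation}
M=\im\int_{\rm loop}\psi\,dt\ne0.\label{eq:M}
\end{equation}
To see this, expand $\psi$ in $\hat m,\dot m,\ddot m$. The linear terms in $\dot m$ and $\ddot m$ integrate to zero, and the nonlinear terms contribute $O(\delta^5)$. As $\delta\to0$, the coefficient of $\hat m$ tends to the value $(1+i\alpha)/(2w)$ given by the null vector of the linearization. Its imaginary part is $-D/(2|w|^2)\ne0$. Along a sequence $\delta\to0$ the rescaled loops converge, with uniformly exponential tails, to a loop of the limiting equation. Integrating Eq.~(\ref{eq:Mich}) along that loop gives $c\int X=\shalf\int X^2>0$. Thus $\int\hat m\,dt$ is exactly of order $\delta^2$, which proves Eq.~(\ref{eq:M}) for small $\delta$ in this sequence.

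Next we show that the delay and the back action on the outer lasers are smooth perturbations of Eq.~(\ref{eq:inj}). The method is a standard one for weakly retarded equations \cite{HAL02}. Below, $N$ is an arbitrary finite order of smoothness, so the loss of a few derivatives in a step is harmless. With $\bv=\epsilon^{3/4}\bu$ and $\bx=(\bu,\Phi,Y,m,P,D,\kappa)$, Eqs.~(\ref{eq:SM}) and (\ref{eq:v}) take the form
\[
\dot\bx=A\bx+{\bf F}(\bx)+\epsilon^{1/4}{\bf G}(\bx(t),\bx(t-\bar\tau)).
\]
Here $A$ acts only on $\bu$, and $\bf F$ describes the relay at $\epsilon=0$. After a phase-invariant cutoff outside the region of interest, $\bf F$ and $\bf G$ are uniformly bounded in $C^{N+1}$.

Let $\Psi_t$ be the flow of $A\bx+{\bf V}(\bx)$, and consider the map
\[
{\bf V}\mapsto{\bf F}+\epsilon^{1/4}{\bf G}(\,\cdot\,,\Psi_{-\bar\tau}(\cdot)).
\]
Because $e^{At}$ is uniformly bounded for $|t|\le\bar\tau$, this map sends the unit $C^{N+1}$ ball around $\bf F$ into a ball of radius $O(\epsilon^{1/4})$, and it is a contraction in $C^0$. Its fixed point is $C^N$ close to $\bf F$ and respects the phase symmetry. By construction, the orbits of the resulting flow solve the delay equation.

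For any other solution, Gronwall's inequality bounds the defect ${\bf e}=\dot\bx-A\bx-{\bf V}(\bx)$ by
\[
|{\bf e}(t)|\le O(\epsilon^{1/4})\sup_{[t-\bar\tau,t]}|{\bf e}|.
\]
For small $\epsilon$ the defect thus decays faster than orbits of $\Psi$ can separate in either time direction. Hence $\Psi_{-t}\bx(t)$ converges, and the solution approaches an orbit of $\Psi$ exponentially.

We now remove $\Phi$ by symmetry. In a small neighborhood of the point (\ref{eq:triple}) the growth rates of Eq.~(\ref{eq:inj}) are arbitrarily small, whereas $\bu$ contracts at a fixed rate. After a further cutoff, the manifold $\bu=0$ is normally hyperbolic to order $N$ and persists as an attracting $C^N$ graph \cite{HPS77}. The estimates involve $A$ only through its contraction rate. On this graph $(y,m)$ obeys Eq.~(\ref{eq:inj}) plus a term that tends to zero in $C^N$ with $\epsilon$, jointly in $y,m,P,D,\kappa$ and uniformly in $\varphi$. We take $\delta$ so small that the loop lies in this neighborhood, and we set $\epsilon=0$ until the last step.

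H\'enon-like attractors are known to occur near saddle-focus loops \cite{PUM97,HOM02}. Since we also need their time averages, we derive the return map. Any resonance among $\lambda_u,\Lambda,\bar\Lambda$ requires $2\rho$ to be rational, with a denominator bounded by the order of the resonance. For $2\rho$ just above 1 there is none up to any prescribed order. The flow near $O$ can therefore be linearized in $C^N$, smoothly in the parameters \cite{TAK71}:
\[
\dot\zeta=\Lambda\zeta,\qquad\dot z=\lambda_uz\qquad(\zeta\in\mathbb C,\ z\in\mathbb R).
\]
We scale these coordinates so that $W^u(O)$ leaves through $z=1$ and returns with $\zeta=1$. An orbit entering at $\zeta=1+x$, $z=e^{-\lambda_u\theta}$, with $x$ real, leaves after the passage time $\theta$ with $\zeta=(1+x)e^{\Lambda\theta}$. Its next entry is given by a local diffeomorphism,
\begin{align*}
e^{-\lambda_u\theta'}&=\ell^{\,j}+\re(B\zeta)+O(|\zeta|^2),\\
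x'&=O(|\zeta|),
\end{align*}
where $B\ne0$ and $\ell$ is a smooth reparametrization of $\nu$.

Let $\theta_k=\theta_0+k\pi/\omega$ be the extrema of $f(\theta)=\re(Be^{\Lambda\theta})$ at $\ell=0$, and put
\[
\beta=|f(\theta_k)|,\qquad h=e^{-\lambda_u\theta_k}/\beta.
\]
Since $1/2<\rho<1$, both $h$ and $\beta/h$ decay exponentially with $k$. We have $f(\theta_k+\vartheta)=\pm\beta f_0(\vartheta)$ with $f_0(0)=1$, $f_0'(0)=0$ and $f_0''(0)=-|\Lambda|^2$, where the sign alternates with $k$. With $\theta=\theta_k+\vartheta$ and $\ell=\beta^{1/j}l$ the map becomes
\begin{align*}
he^{-\lambda_u\vartheta'}[1+O(b)]&=l^{\,j}\pm(1+x)f_0(\vartheta)+O(b),\\
x'&=O(\beta).
\end{align*}
The remainders are bounded in $C^N$. Here $b=e^{-\sigma k}$, with $\sigma>0$ so small that $b$ dominates $h$, $\beta/h$ and $k\beta^{1/j}$.

By the implicit function theorem there is a point $(\vartheta,x,l)=(0,0,\mp1)+O(b)$ that is fixed by the map and at which the right-hand side of the first equation is stationary in $\vartheta$. We write the deviations from this point as
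\[
\big(c_1h\,\xi,\ \mp\lambda_uc_1h^2\eta,\ -\lambda_uc_1h^2a/j\big),\quad c_1=\mp\frac{2\lambda_u}{|\Lambda|^2}.
\]
Taylor expansion then gives
\begin{equation}
F:\quad\xi'=a-\xi^2+\eta+O(b),\qquad\eta'=O(b),\label{eq:Henon}
\end{equation}
in $C^N$ for $|\xi|,|\eta|,|a|\le3$. As a return map, $F$ is injective. Its Jacobian is within a constant factor of $|\zeta|^2e^{\lambda_u\theta'}$, hence of $\beta/h$, and hence of a fixed power of $b$.

Let $a^*\approx1.839$ be the real root of $a^3=a^2+a+1$. The critical orbit of $\xi\mapsto a^*-\xi^2$ lands on a repelling 2-cycle, and it does so transversally in $a$ \cite{DOU85}. This orbit cuts the core $[a^*-a^{*2},a^*]$ into four Markov intervals with a primitive transition matrix, so every subinterval eventually covers the core. The fixed point $\xi_+=(\sqrt{1+4a^*}-1)/2$ lies in the interior of the core.

The theorem of Wang and Young \cite{WAN01}, which extends that of Benedicks and Carleson \cite{BEN91}, now applies. For injective $C^3$ families (\ref{eq:Henon}) with such a Jacobian and such an $a^*$, it provides a constant $\chi>0$, fixed by the limiting family, with the following property. In any prescribed neighborhood of $a^*$, and for all small $b$, there is a set of values $a$ of positive measure for which
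\begin{itemize}
\item[(i)] $F$ has a trapping rectangle of height $O(b)$ around the core, and almost every point in it is generic for an ergodic SRB measure;
\item[(ii)] $\limsup_{n\to\infty} n^{-1}\ln\|DF^n\|\ge\chi$ almost everywhere in the rectangle.
\end{itemize}
No regularity in $b$ is required, so the threshold for $b$ is uniform over all remainders obeying the same bounds. Let $\mu$ be one of these SRB measures. By (ii) and subadditivity, its positive exponent is at least $\chi$.

Because $\varphi$ is not exactly normal for $\epsilon>0$, we cannot fix the attractor first and adjust $\varphi$ afterwards. We need the following uniform statement. \emph{There is a $g>0$ such that, for $b$ and $|a-a^*|$ small, the support of every such $\mu$ contains the saddle $\Gamma$ near $(\xi_+,0)$, and}
\begin{equation}
\langle\xi\rangle_\mu\le\xi_+-2g.\label{eq:gap}
\end{equation}

The proof uses Yomdin's bound on local volume growth \cite{YOM87}. For each $\chi'>0$ there is a scale $d$, depending only on $\chi'$, $N$ and the $C^N$ norm of $F$, with the following property. The part of a smooth curve that follows a prescribed sequence of $n+1$ squares of side $d$ has, after $n$ steps, length at most
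\[
{\rm const}\cdot e^{\chi'n}\max(1,\sup\|DF\|)^{2n/N}.
\]
The constant does not depend on the sequence. Since $\|DF\|\le7$, we may fix $N$ and $d$ once and for all so that this bound is ${\rm const}\cdot e^{\chi n/2}$. On the other hand, the support of an SRB measure contains an unstable curve $\mathcal C$ on which almost every point, with respect to length, is typical for $\mu$ \cite{LED85}. By Egorov's theorem, a subset of $\mathcal C$ of positive length is stretched by at least $e^{3\chi n/4}$ for all large $n$.

It follows that some image of $\mathcal C$ fits into no square of side $d$. The attractor has height $O(b)$, so this image projects onto a $\xi$ interval of length at least $d$. The limiting quadratic map spreads such an interval over the core in a number of steps that depends only on $d$. For small $b$ and $|a-a^*|$, a later image of $\mathcal C$ therefore crosses the local stable manifold of $\Gamma$, which spans the height of the rectangle. The support of $\mu$ is closed and invariant, so it contains $\Gamma$.

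To prove Eq.~(\ref{eq:gap}), cover the domain by a grid of $N_d$ squares of side $d$, one of them centered at $(\xi_+,0)$. Suppose that $\mu$ has mass less than $u<1/2$ outside this square. We may then assume that the points of the above subset spend at most $un$ of their first $n$ steps outside it, for all large $n$. Counting the possible sequences of squares and comparing lengths gives
\[
\tfrac34\chi\le\shalf\chi-u\ln u-(1-u)\ln(1-u)+u\ln N_d.
\]
This fails for some $u>0$ that depends only on $\chi$ and $d$. With this $u$ we have $\langle(\xi-\xi_+)^2\rangle_\mu\ge ud^2/4$. Averaging Eq.~(\ref{eq:Henon}) and using $a^*=\xi_++\xi_+^2$ gives
\begin{align*}
(1+2\xi_+)(\xi_+-\langle\xi\rangle_\mu)={}&\langle(\xi-\xi_+)^2\rangle_\mu\\
&+O(b+|a-a^*|),
\end{align*}
and Eq.~(\ref{eq:gap}) follows.

We now relate $\langle\xi\rangle$ to the mean field. Near the antimode
\[
\psi(\zeta,z)=\psi(\zeta,0)+\psi(0,z)+O(|\zeta z|).
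\]
Over one passage the last term integrates to $O(\beta)$, because $\rho<1$. Extending the integrals of the first two terms to infinite time changes them by $O(\beta)$. So does setting $x=0$ on entry, or $\zeta=0$ at the start of the excursion. Over one full return, therefore,
\[
\frac1{y_O}\int y\,dt=\theta+Z_0(\ell)+O(\beta),
\]
where $Z_0$ is smooth and $\im Z_0(0)=M$.

For $|a|\le3$ the parameter $\ell$ varies by $O(h^2)$. If we freeze $y_O$ at $a=0$, the right-hand side becomes $Z_k+c_1h\xi+O(\beta+kh^2)$, with a constant $Z_k=\theta_k+Z_0(0)+o(1)$ as $k\to\infty$. The error is $o(h/k)$. Summing over returns and taking the argument, we obtain
\begin{equation}
\Xi\equiv\frac{\theta_k^2}{c_1hM}\Big(\arg Z_k-\arg\frac{\langle y\rangle}{y_O}\Big)=\langle\xi\rangle+o(1),\label{eq:Xi}
\end{equation}
uniformly for all trajectories in the trapping region and any number of returns. Here Eq.~(\ref{eq:M}) is essential. The antimode itself has $\arg(y/y_O)=O(h^2)$, while $\arg Z_k\simeq M/\theta_k$. Its value is thus
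\[
\Xi_O\simeq\theta_k/(c_1h),
\]
which is arbitrarily large and has the sign of $c_1$. Both signs are available, since $c_1$ alternates with $k$.

The quantity $\Xi$ is a magnified direction of the mean field. By Eq.~(\ref{eq:perp}), we can choose $\varphi$ so that, among all directions close to that of $y_O$, the stable ones are those with $\Xi<\Xi_c$, for any prescribed $\Xi_c\in[-3,3]$. For $\Xi_c=\xi_+-g$, Eqs.~(\ref{eq:gap}) and (\ref{eq:Xi}) make $\mu$ transversally stable and the embedded orbit $\Gamma$ unstable. For $\Xi_c=3$ every return is stabilizing, since $|\xi|\le2$, and Eq.~(\ref{eq:prop}) gives uniform decay. This yields the four cases of Table~\ref{tab}. For $\Xi_c=-3$ the attractor is transversally unstable.

\begin{table}[h]
\caption{The four cases of the theorem.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccll}
$\Xi_c$ & sign of $c_1$ & attractor & antimode (transversally)\\ \hline
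$\xi_+-g$ & $+$ & bubbles & unstable\\
$\xi_+-g$ & $-$ & bubbles & stable\\
$3$ & $+$ & bubbling-free & unstable\\
$3$ & $-$ & bubbling-free & stable
\end{tabular}
\end{ruledtabular}
\end{table}

It remains to restore $\epsilon>0$. The constants are chosen in the order $\chi$, $N$, $d$, $g$, then the loop, then $k$ and a small interval of phases, and $\epsilon$ last. For fixed $k$ the return time is bounded. For small $\epsilon$ the return map of the full system in the SM therefore still satisfies Eq.~(\ref{eq:Henon}) and the Jacobian bounds, and Eq.~(\ref{eq:Xi}) still holds. We apply the theorem of Wang and Young and Eq.~(\ref{eq:gap}) to this map.

The leading terms in Eqs.~(\ref{eq:prop}) and (\ref{eq:perp}) exceed a fixed multiple of $\epsilon$ per unit time in modulus, so they determine all signs. The antimode persists because it is hyperbolic. The suspension of $\mu$ has $\lambda_\parallel>0$, and its trajectories spend a fraction $1-O(1/k)$ of their time in any prescribed neighborhood of the antimode. Finally, the argument applies equally on all nearby parallel curves in parameter space, and on each it gives a set of positive length. Fubini's theorem completes the proof. $\square$

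In the two bubbling cases the height of the bursts need not shrink with the perturbation that triggers them, as was seen numerically in Ref.~\cite{FLU09}. The reduction to a flow also applies off the SM, and the unstable manifold of $\Gamma$ contains a state at some positive distance from the SM. A typical trajectory returns arbitrarily close to $\Gamma$, because $\Gamma$ lies in the support of $\mu$. There an arbitrarily small perturbation places it on the orbit leading to that state.

These results have definite limits. They require weak injection into the outer lasers, and the chaos originates in the injected relay. The theorem uses a relay close to threshold, its parameter sets are narrow, and we give no explicit bound on $K$ or $T$. We prove nothing about the passive relay or about the coherence collapse regime at $K=0.12$. The association with antimodes observed there \cite{FLU09} is not contradicted, but it cannot serve as a general criterion.

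In conclusion, we have proved that three delay-coupled Lang-Kobayashi lasers possess bubbling chaotic attractors, for every delay and on parameter sets of positive measure. The transverse instability of the antimode that they visit is neither necessary nor sufficient for bubbling. At weak injection the deciding quantity is the direction of the mean relay field. Bubbling-free chaos synchronization can then be reached through the coupling phase, even with a relay pumped far more weakly than the outer lasers.

\end{document}
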